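\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\et}{\mathrm{\acute et}}

\title{Unramified cohomology of varieties with stably rational reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
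Ambrosi and Valloni proved that a variety with good, stably rational reduction modulo $p$ has trivial Brauer group. We sharpen this theorem and determine its exact range. If the special fiber has $h^{2,0}=h^{0,2}=0$, the Brauer group of the generic fiber injects into that of the special fiber, with equality if also $h^{0,3}=0$. On the other hand, for every $p$ and every $i\geq 3$, any finite abelian group embeds in the $i$-th unramified cohomology of a variety with good rational reduction. We also show that Peyre's counterexamples to the Noether problem, whose unramified Brauer group is trivial, do not have good stably rational reduction at $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In a smooth family, stable rationality does not pass from the special fiber to the generic one \cite{HPT18}. It nevertheless forces some birational invariants of the generic fiber to vanish, and one would like to know which.

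Throughout, $R$ is a complete rank one valuation ring of mixed characteristic $(0,p)$ whose fraction field $K$ is algebraically closed, and $k$ is its residue field. Smooth proper schemes are assumed to have connected fibers. Ambrosi and Valloni \cite{AV25} showed that if $X/R$ is smooth and proper and $X_k$ is stably rational, then $H^3_{\et}(X_K,\hat\Z)$ is torsion-free. This amounts to the vanishing of $\Br(X_K)$, which is the second of the unramified cohomology groups $H^i_{\nr}(X_K,\Q/\Z)$ of \cite{CTO89}. These consist of the classes in $H^i(K(X),\Q/\Z)$ with no residue at any discrete valuation trivial on $K$. (We fix roots of unity and mostly omit Tate twists.)

\begin{question}\label{q}
For which $i>0$ does the stable rationality of $X_k$ force $H^i_{\nr}(X_K,\Q/\Z)$, or its $p$-primary part, to vanish?
\end{question}

In degree two, the argument of \cite{AV25} applies whenever $H^0(X_k,\Omega^2)$, $H^2(X_k,\Oo)$, $H^3(X_k,\Oo)$ and $\Br(X_k)[p]$ all vanish. We remove the last two hypotheses and obtain a comparison in place of a vanishing.

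\begin{theorem}\label{thm:brauer}
Let $X/R$ be smooth and proper, with $H^0(X_k,\Omega^2_{X_k})=H^2(X_k,\Oo_{X_k})=0$. Then there is a natural injection
$$\mathrm{Tors}\,H^3_{\et}(X_K,\hat\Z(1))\simeq \Br(X_K)\hookrightarrow \Br(X_k).$$
It is an isomorphism if moreover $H^3(X_k,\Oo_{X_k})=0$.
\end{theorem}

Our main result is that the vanishing fails in every higher degree.

\begin{theorem}\label{thm:main}
Let $R$ be as above, with $p$ any prime. For every $i\geq3$ and every finite abelian group $A$, there is a smooth projective $X/R$ such that $X_k$ is rational and $H^i_{\nr}(X_K,\Q/\Z)$ contains $A$.
\end{theorem}

If $X_k$ is stably rational, then $X_K$ is rationally connected, hence simply connected. This takes care of $i=1$, so Question \ref{q} has the following complete answer.

\begin{corollary}
Fix $R$, an integer $i\geq1$ and a prime $\ell$, possibly equal to $p$. Then $H^i_{\nr}(X_K,\Q_\ell/\Z_\ell)=0$ for all smooth proper $X/R$ with stably rational special fiber if and only if $i\leq2$.
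\end{corollary}

Stably irrational varieties with rational reduction were constructed in \cite{AV25} for $p\gg0$. Theorem \ref{thm:main} provides them for every $p$. The construction also works over $\C$.

\begin{theorem}\label{thm:complex}
For every $i\geq 3$ and every finite abelian group $A$, there is a smooth projective family over an irreducible complex variety which has a rational fiber, and whose very general fiber $X$ satisfies $A\subset H^i_{\nr}(X,\Q/\Z)$.
\end{theorem}

For $i=3$ and $A\neq0$, it follows from \cite[Th\'eor\`eme 1.1]{CTV12} that a smooth deformation of a rational variety can violate the integral Hodge conjecture in codimension two. Benoist and Ottem \cite{BO20} showed that $H^3_{\nr}$ can jump in families of products of an Enriques surface and an elliptic curve, which are not rationally connected. In \cite{HPT18}, the nonzero unramified class is found on a resolution of a singular fiber.

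\subsection{Strategy}
The proof in \cite{AV25} bounds \'etale torsion by crystalline torsion, using \cite{BMS18}. Pagano and Valloni \cite{PV26} have since proved that the torsion of $H^3_{\mathrm{crys}}$ is a birational invariant. As crystalline torsion can be larger than \'etale torsion, we instead compare both Brauer groups with that of the formal completion of $X$. The key point is that the divided Frobenius is bijective on $H^2$ when there are no $2$-forms. The link between wild Brauer classes and differential forms goes back to \cite{BK86,Kat89}. It is developed in \cite{BN23} and, by prismatic methods, in \cite{ANP25}. A related analysis of the divided Frobenius in characteristic $p$ appears in \cite{PV26}.

For Theorem \ref{thm:main}, we take a product of curves $D$ with a rational quotient $D/\Gamma$, and a Brauer class $\beta$ on $D$ which vanishes on $D_k$. Our variety is birational to the Weil restriction, along $D\to D/\Gamma$, of a Severi--Brauer scheme of $\beta$. Its special fiber is then rational. The quadric surface bundles of \cite{HPT18} have a similar shape. As in \cite{CTO89}, we write down a symbol whose residues die once $\beta$ is split. To see that the symbol survives, we use a second valuation of $K$, unrelated to $R$, along which the fibration acquires a section. This idea is due to Schreieder \cite{Sch19}, and our use of degenerating curves follows Gabber's appendix to \cite{CT02}.

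\subsection{Applications to the Noether problem}
Let $G$ be a finite group and $U$ a faithful linear representation. Say that $G$ has \emph{good stably rational reduction} over $R$ if there is a smooth proper $X/R$ with $X_k$ stably rational and $X_K$ stably birational to $U_K/G$. This does not depend on $U$. For a $p$-group, linear quotients in characteristic $p$ are rational, so such an $X$ is a common model for the Noether problems over $K$ and over $k$.

By \cite{AV25}, no such model exists if $U_K/G$ has nonzero unramified Brauer group. For odd $p$, Peyre \cite{Pey08} constructed a group of order $p^{12}$ for which this Brauer group vanishes although $U_K/G$ is not stably rational. In view of these groups, Ambrosi and Valloni asked whether a $p$-group with stably irrational quotient can have such a model. Theorem \ref{thm:main} shows that the nonvanishing of $H^3_{\nr}$ is not by itself an obstruction. However, unramified classes must vanish over complete fields of residue characteristic $p$ (Proposition \ref{prop:local}), and this gives the following.

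\begin{theorem}\label{thm:peyre}
For every odd prime $p$, Peyre's group of order $p^{12}$ does not have good stably rational reduction over $R$.
\end{theorem}

In particular, the quotient of a linear action of this group on $\Pp^n_R$, faithful on both fibers, has no simultaneous resolution over $R$. We do not settle the question of \cite{AV25} for arbitrary $p$-groups.

\section{Proof of Theorem \ref{thm:brauer}}
\subsection{Notation}
Let $X$ be as in the theorem, $\fX$ its $p$-adic completion, and $\nu$ the map from the \'etale site of the rigid generic fiber to that of $\fX$. The latter site is also the \'etale site of $X_k$. Line bundles and \'etale cohomology with finite coefficients are the same for $X_K$ and for the rigid generic fiber. We write $H^*(\fX,\mu_n)$ for the hypercohomology of $[\Oo_\fX^*\xrightarrow{n}\Oo^*_\fX]$, placed in degrees $0$ and $1$.

If $\mathcal F$ is a vector bundle on $X$, then $R\Gamma(X,\mathcal F)$ is represented by a complex of free modules of rank $h^q(X_k,\mathcal F)$ in degree $q$. Hence
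\begin{equation}\label{eq:nak}
H^q(X_k,\mathcal F)=0\ \Longrightarrow\ H^q(X,\mathcal F/\varpi)=0\quad\text{for all }\varpi\in R.
\end{equation}

\subsection{Preliminary reductions}
By \eqref{eq:nak} we have $H^2(X_K,\Oo)=0$. So $\Br(X_K)$ has no divisible part, and equals $\mathrm{Tors}\,H^3_{\et}(X_K,\hat\Z(1))$. We will show that:
\begin{enumerate}
\item $H^2(\fX,\Oo^*_\fX)\to\Br(X_k)$ is injective, and bijective if $H^3(X_k,\Oo)=0$;
\item $H^2(\fX,\mu_n)\to H^2(X_K,\mu_n)$ is injective for every $n$;
\item the map in (2) is surjective for every $n$.
\end{enumerate}
Every line bundle on the generic fiber of a smooth formal $R$-scheme extends to that formal scheme \cite[Lemma 6.2.4]{Lut16}. Thus $\Pic(\fX)\to\Pic(X_K)$ is onto. By the Kummer sequences, (2) and (3) give $\mathrm{Tors}\,H^2(\fX,\Oo^*_\fX)\simeq\Br(X_K)$, and the theorem follows from (1).

\subsection{Proof of (1)}
The kernel of the surjection $\Oo_\fX^*\to\Oo^*_{X_k}$ is the filtered union of the sheaves $U_\varpi=1+\varpi\Oo_\fX$, for $\varpi\neq0$ in the maximal ideal of $R$. It suffices to show that $H^q(X_k,\Oo)=0$ implies $H^q(\fX,U_\varpi)=0$.

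The sheaf $U_\varpi$ is the derived limit of the $U_\varpi/U_{\varpi^j}$, which are successive extensions of copies of $\Oo_\fX/\varpi$. By \eqref{eq:nak}, their $H^q$ vanishes and the transition maps on their $H^{q-1}$ are surjective. The claim follows.

\subsection{Proof of (2)}
By the extension of line bundles just recalled, $R^1\nu_*\mathbb G_m=0$. The supremum norm is multiplicative on the generic fiber of a connected smooth affine formal scheme. So $\nu_*\mathbb G_m/\Oo_\fX^*$ is the constant sheaf $K^*/R^*$, which is uniquely divisible. Hence $[\Oo_\fX^*\xrightarrow{n}\Oo^*_\fX]\simeq\tau_{\leq1}R\nu_*\mu_n$. Since $H^1(\fX,\tau_{\geq2}R\nu_*\mu_n)=0$, this proves (2).

\subsection{Proof of (3)}
By (2) it is enough to compare cardinalities. If $n$ is prime to $p$, both groups are isomorphic to $H^2(X_k,\mu_n)$. So let $n=p^a$. Let $R^\flat\subset K^\flat$ be the tilts of $R\subset K$, and $\varphi$ the Frobenius. Recall that $K^\flat$ is algebraically closed.

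\begin{lemma}\label{lem:semi}
Let $M$ be a finitely generated $W_a(R^\flat)$-module with a $\varphi^{-1}$-linear endomorphism $V$, and let $M'=M\otimes W_a(K^\flat)$. Then:
\begin{enumerate}
\item[(a)] $1-V$ is surjective on $M$;
\item[(b)] $M^{V=1}\to (M')^{V=1}$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
By the snake lemma, the conjunction of (a) and (b) is stable under extensions. We may thus assume that $M$ is an $R^\flat$-module, and then, as $R^\flat$ is a valuation ring, that it is torsion or free.

For (a), lifting $V$ to a finite free cover reduces us to the free case. Then $V(x)=Bx^{1/p}$ for a matrix $B$ over $R^\flat$. With $x=y^p$, the equations $y^p-By=c$ define a nonzero finite free $R^\flat$-algebra, which has an $R^\flat$-point. Statement (b) is trivial if $M$ is torsion. If $M$ is free and $x\in M'$ is fixed, then $\|x\|\leq\|x\|^{1/p}$, so $x\in M$.
\end{proof}

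Let $A\Omega$ be the $A_{\inf}$-cohomology complex of $\fX$, with its Nygaard filtration. Put
$$\mathcal D=R\Gamma(\fX,A\Omega)\otimes^L\Z/p^a,\qquad \mathcal N=R\Gamma(\fX,\mathcal N^{\geq1}A\Omega)\otimes^L\Z/p^a.$$
After trivializing the Breuil--Kisin twist, we have the linear map $\iota\colon\mathcal N\to\mathcal D$ and the $\varphi$-linear divided Frobenius $\varphi_1\colon\mathcal N\to\mathcal D$. We use three facts.
\begin{enumerate}
\item[(i)] The fiber of $\varphi_1-\iota$ computes $H^*(\fX,\mu_{p^a})$. See \cite[Proposition 7.17]{BMS19} and \cite[Theorem 7.5.6]{BL22}.
\item[(ii)] The module $M=H^2(\mathcal D)$ is finitely generated over the coherent ring $W_a(R^\flat)$, and $M'\simeq H^2(X_K,\Z/p^a)\otimes W_a(K^\flat)$. See \cite[Theorem 1.8, Proposition 3.24]{BMS18}.
\item[(iii)] Frobenius identifies the $s$-th Nygaard graded piece with $\tau_{\leq s}$ of the Hodge--Tate complex, whose cohomology sheaves are the $\Omega^j_\fX$. See \cite[Theorems 1.8 and 1.16]{BS22}.
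\end{enumerate}
By (iii), the cone of $\varphi_1$ has a finite filtration whose graded pieces are of the form $R\Gamma(\fX,\Omega^j_\fX/p^a)[-j]$ with $j\geq2$. Since $H^0(\fX,\Omega^2_\fX/p^a)=0$ by \eqref{eq:nak}, this cone has no cohomology in degrees $\leq2$. So $\varphi_1$ is bijective on $H^2$, and $V=\iota\varphi_1^{-1}$ is a $\varphi^{-1}$-linear endomorphism of $M$. By (i) and Lemma \ref{lem:semi}, there are surjections
$$H^2(\fX,\mu_{p^a})\twoheadrightarrow M^{V=1}\twoheadrightarrow (M')^{V=1}.$$
The cone of $\iota$ is $R\Gamma(\fX,\Oo/p^a)$, which dies over $W_a(K^\flat)$. So $V$ is bijective on $M'$. By Lang's theorem, $(M')^{V=1}$ has $p^{\mathrm{length}(M')}$ elements, and by (ii) this is the order of $H^2(X_K,\mu_{p^a})$. This proves (3), and with it Theorem \ref{thm:brauer}.

\section{Unramified classes on varieties with rational reduction}
In this section we prove Theorems \ref{thm:main} and \ref{thm:complex}. We refer to \cite{CT95} for the basic properties of residues and unramified cohomology.

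\subsection{Notation}\label{sec:constr}
Let $K_0\subset K$ be algebraically closed fields of characteristic zero. Fix integers $n,m\geq2$, a multiple $N\geq 2m$ of $m$, and a primitive $m$-th root of unity $\zeta$. Let $i\geq3$ and $r=i-2$. Choose $e_1,\dots,e_N,b\in K$ algebraically independent over $K_0$, and put $f(z)=\prod_j(z-e_j)$. Consider the smooth projective curves
$$C:\ y^m=f(z),\qquad \widehat C:\ y^m=f(z),\ t^m=z-b,\qquad C':\ y'^m=g(z').$$
Here $g\in K_0(z')$ is any function for which the last equation is irreducible. We write $\sigma$ for the automorphism of $C$, or of $C'$, which multiplies $y$, or $y'$, by $\zeta$. Let
$$D=\widehat C\times\widehat C\times C^{r-1}\times C',$$
with coordinates $(z_0,y_0,t_0)$, $(z_1,y_1,t_1)$, $(z_j,y_j)_{2\leq j\leq r}$ and $(z',y')$. It has projections $c_0,\dots,c_r\colon D\to C$ and $c'\colon D\to C'$.

The group $\mu_m^{r+4}$ acts on $D$ by scaling $t_0,t_1,y_0,\dots,y_r,y'$. Put
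$$\tau=t_0/t_1,\qquad w=\tau/(y_1\cdots y_r\,y'),$$
and let $\Gamma\subset\mu_m^{r+4}$ be the stabilizer of $w$. By Kummer theory, $K(D)^\Gamma=K(z_0,\dots,z_r,z',w)$. Moreover
\begin{equation}\label{eq:rat}
z_0=b+(z_1-b)\,w^mf(z_1)\cdots f(z_r)\,g(z'),
\end{equation}
so $D/\Gamma$ is rational.

Now let $\chi\in H^1(C,\mu_n)$ and $\psi\in H^1(C',\Z/n)$. We write $\chi_j=c_j^*\chi$, and again $\psi$ for $c'^*\psi$. The matrices $\mathrm{diag}(1,\xi,\dots,\xi^{n-1})$, for $\xi\in\mu_n$, and the cyclic permutation matrices define an embedding $\mu_n\times\Z/n\subset\mathrm{PGL}_n$ over $\Z$. Twisting $\Pp^{n-1}$ by $(\chi_0,\psi)$ gives a Severi--Brauer scheme $P\to D$. Its Brauer class is, up to sign,
$$\beta=\chi_0\cup\psi.$$
Let $Y\to D$ be the fiber product of the $\gamma^*P$ for $\gamma\in\Gamma$. The action of $\Gamma$ lifts to $Y$ by permuting the factors. The generic fiber of $Y/\Gamma\to D/\Gamma$ is the Weil restriction of the generic fiber of $P\to D$.

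\subsection{A general lemma}
\begin{lemma}\label{lem:general}
There is a class $\chi\in H^1(C,\mu_n)$ of order $n$ with the following property. For every $C'$ and $\psi$ as above, $H^i_{\nr}(K(Y)^\Gamma/K,\Z/n)$ contains a class whose order is divisible by the order of $m^{i+1}\psi$.
\end{lemma}

Write $F=K(D)\subset L=K(Y)$. For any $\chi$, define
$$\rho=\frac{\tau-1}{\tau-\zeta},\qquad \theta=\chi_1\cup\dots\cup\chi_r\cup\psi,\qquad \alpha=(\rho)\cup\theta\in H^i(F,\Z/n).$$
The required class will be $\mathrm{cores}_{L/L^\Gamma}(\alpha_L)$. Corestriction preserves unramified classes, and the restriction of this class to $L$ is the image of
$$\Sigma=\sum_{\gamma\in\Gamma}\gamma^*\alpha\in H^i(F,\Z/n).$$
So it is enough to show that:
\begin{enumerate}
\item $\alpha_L$ is unramified, for every $\chi$;
\item for a suitable $\chi$, every integer which kills $\Sigma_L$ also kills $m^{i+1}\psi$.
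\end{enumerate}

\subsubsection{Proof of (1)}
Let $v$ be a discrete valuation of $L$ trivial on $K$, with ring $\Oo_v$ and residue field $\kappa(v)$. Since $D$ is proper, we have a map $\mathrm{Spec}\,\Oo_v\to D$. A bar will denote specialization to $\kappa(v)$. The class $\theta$ comes from $D$, so $\partial_v\alpha=v(\rho)\bar\theta$.

Suppose that $v(\rho)\neq0$. Then $\tau$ is a unit with residue $1$ or $\zeta$, so $(z_0-b)/(z_1-b)=\tau^m$ is a unit with residue $1$. Hence the points $\bar c_0,\bar c_1\in C(\kappa(v))$ have the same image in $\Pp^1=C/\langle\sigma\rangle$. Therefore $\bar c_1=\sigma^j\bar c_0$ for some $j$.

The automorphism $\gamma$ which multiplies $y_0$ by $\zeta^j$ and fixes the other coordinates lies in $\Gamma$. The class $\bar\chi_1\cup\bar\psi$ is the specialization of $\gamma^*\beta$. Now $\gamma^*\beta$ dies in $\Br(L)$, hence in $\Br(\Oo_v)\subset\Br(L)$. So $\bar\chi_1\cup\bar\psi=0$, and $\bar\theta=0$.

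\subsubsection{Construction of \texorpdfstring{$\chi$}{chi}}
Put $\epsilon=e_1$, and $\lambda_j=e_j/\epsilon$ for $j\leq m$. The elements $\epsilon$, $\lambda_2,\dots,\lambda_m$, $e_{m+1},\dots,e_N$, $b^{-1}$ are algebraically independent over $K_0$. So there is a valuation ring $\Lambda$ of $K$ containing $K_0$, with residue field $\kappa$, such that:
\begin{itemize}
\item $\epsilon$ and $b^{-1}$ lie in the maximal ideal;
\item $\lambda_1,\dots,\lambda_m,e_{m+1},\dots,e_N$ are units with pairwise distinct residues.
\end{itemize}
As $K$ is algebraically closed, so is $\kappa$, and $\Lambda$ is henselian with divisible value group.

Let $\mathcal Q\subset\Pp^1_\Lambda\times\Pp^1_\Lambda$ be the curve $zu=\epsilon$. The polynomial
$$f(z)/z^m=\prod_{j\leq m}(1-\lambda_ju)\prod_{j>m}(z-e_j)$$
is a section of $\Oo(N-m,m)$, which is the $m$-th power of a line bundle. On $\mathcal Q$ it vanishes simply along $N$ disjoint sections of the smooth locus. It defines a cyclic cover $\mathcal C\to\mathcal Q$ of degree $m$, with generic fiber $C$.

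The closed fiber of $\mathcal C$ consists of two smooth irreducible curves, each stable under $\sigma$. They meet in $m$ nodes $P_j=\sigma^jP_0$, with $j\in\Z/m$. Let $Z$ be the component above the line $u=0$, and let $\mathcal C^\circ$ be the smooth locus of $\mathcal C/\Lambda$.

Choose $\eta\in\Lambda$ with $\eta^n=\epsilon$. The function $h=(z-\eta)^n/z$ is regular on the affine part of $\mathcal Q$, and equals $z^{n-1}+(-1)^nu$ on every fiber where $\epsilon$ vanishes. It thus cuts out a relative effective Cartier divisor, supported on the section $(z,u)=(\eta,\eta^{n-1})$. This divisor is a strictly henselian local scheme disjoint from the branch locus. So its preimage in $\mathcal C$ is a disjoint union of divisors $\mathcal E_j=\sigma^j\mathcal E_0$, with $P_j\in\mathcal E_j$.

The divisor $\mathcal E_0-\mathcal E_1$ has degree zero on both components of the closed fiber. By proper base change, these degrees give an injection
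$$\Pic(\mathcal C)/n\hookrightarrow H^2(\mathcal C,\mu_n)\simeq H^2(\mathcal C_\kappa,\mu_n)\simeq(\Z/n)^2.$$
Hence there are a rational function $\phi$ and a Cartier divisor $\mathcal M$ on $\mathcal C$ with
$$\mathrm{div}(\phi)=n\mathcal M-\mathcal E_0+\mathcal E_1.$$
We may choose $\mathcal M$ away from the nodes. Along $\mathcal E_j\cap\mathcal C^\circ$ the function $z$ is a unit, so $\mathcal E_j|_{\mathcal C^\circ}$ is $n$ times a Cartier divisor. Thus $\phi$ defines a class in $H^1(\mathcal C^\circ,\mu_n)$, and we let $\chi$ be its restriction to $C$.

Let $\bar\chi\in H^1(\kappa(Z),\mu_n)$ be its restriction to the generic point of $Z$. Since $h|_Z=z^{n-1}$, the residues of $\bar\chi$ at the nodes are
\begin{equation}\label{eq:res}
\partial_{P_j}\bar\chi=d(j),\qquad\text{where } d(0)=1,\quad d(1)=-1,\quad d(j)=0\text{ otherwise}.
\end{equation}
In particular $\chi$ has order $n$.

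\subsubsection{Proof of (2)}
Let $F_1=K(C^r\times C')(\tau)\subset F$, where $C^r$ refers to $c_1,\dots,c_r$. Then $F=F_1(t_1,y_0)$. The map $\Gamma\to\mu_m^{r+1}$, given by the action on $y_1,\dots,y_r,y'$, is onto. Its kernel has order $m^2$ and fixes $F_1$. Therefore $\Sigma$ comes from the following class over $F_1$, where $J=j_1+\dots+j_r+j'$:
\begin{equation}\label{eq:sum}
m^2\sum_{j_1,\dots,j_r,j'\in\Z/m}\Big(\frac{\zeta^J\tau-1}{\zeta^J\tau-\zeta}\Big)\cup(\sigma^{j_1*}\chi)_1\cup\dots\cup(\sigma^{j_r*}\chi)_r\cup\sigma^{j'*}\psi.
\end{equation}

The curve $C'$ and the class $\psi$ are defined over $K_0\subset\Lambda$. Consider the smooth $\Lambda$-scheme $(\mathcal C^\circ)^r\times C'_\Lambda\times\mathbb A^1_\Lambda$, with last coordinate $\tau$. Its local ring at the generic point of $Z^r\times C'_\kappa\times\mathbb A^1_\kappa$ is a valuation ring of $F_1$ with the same value group as $\Lambda$. Its residue field is
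$$\kappa_1=\kappa(Z^r\times C')(\tau).$$
Let $\Lambda_1$ be its henselization, with fraction field $F_1^h$. The value group is divisible and the residue characteristic is zero, so the inertia group is trivial. Thus $H^*(F_1^h,\Z/n)=H^*(\kappa_1,\Z/n)$.

We claim that $F$ embeds in $F_1^h$ over $F_1$. First, $z_1-b=-b(1-z_1/b)$ is an $m$-th power in $F_1^h$ by Hensel's lemma. Next, $z_0=b(1-\tau^m)+\tau^mz_1$ has negative valuation. So $f(z_0)/z_0^N$ is a unit with residue $1$, and $f(z_0)$ is an $m$-th power too. This proves the claim.

Under such an embedding, the point $c_0\in C(F_1^h)=\mathcal C(\Lambda_1)$ reduces to a point of $Z$ above $z=\infty$. This is a $\kappa$-point of $\mathcal C^\circ$. As $\kappa$ is algebraically closed, all the classes $(\sigma^{j*}\chi)_0$ vanish over $F_1^h$, and hence so do all the $\gamma^*\beta$. The generic fiber of $Y\to D$ therefore becomes a product of projective spaces over $F_1^h$, and $L$ embeds in a purely transcendental extension of $F_1^h$. Consequently, an integer which kills $\Sigma_L$ also kills the image of \eqref{eq:sum} in $H^i(\kappa_1,\Z/n)$.

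This image is given by the same formula, with $\bar\chi$ in place of $\chi$. We take its residue along $\tau=1$, and then at $P_0$ in each of the $r$ factors $Z$. The function $(\zeta^J\tau-1)/(\zeta^J\tau-\zeta)$ has order $d(J)$ at $\tau=1$. By \eqref{eq:res}, the result is, up to sign,
\begin{equation}\label{eq:final}
m^2\sum d(J)\,d(j_1)\cdots d(j_r)\,\sigma^{j'*}\psi=m^2(1-\sigma^*)\big(1-(\sigma^*)^{-1}\big)^r\psi.
\end{equation}
This class lies in $H^1(\kappa(C'),\Z/n)$, into which $H^1(C',\Z/n)$ injects.

Finally $\sum_j\sigma^{j*}\psi=0$, because $C'/\langle\sigma\rangle=\Pp^1$. So on the module $\Z[\sigma^*]\psi$, multiplication by $m=\sum_j(1-\sigma^{j*})$ is divisible by $1-\sigma^*$. Hence $m^{r+3}\psi=m^{i+1}\psi$ is a $\Z[\sigma^*]$-multiple of \eqref{eq:final}. This proves (2) and Lemma \ref{lem:general}.

\subsection{Smooth models}\label{sec:models}
Let now $R$ be any valuation ring of $K$ in which $m$ is invertible, with residue field $k$. Assume that:
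\begin{enumerate}
\item[(a)] $e_1,\dots,e_N,b$ lie in $R$ and have distinct residues;
\item[(b)] $g$ is a quotient of monic polynomials over $R$, whose product has positive degree and is separable over $k$;
\item[(c)] $\chi$ and $\psi$ extend to an fppf $\mu_n$-torsor and an \'etale $\Z/n$-torsor on the smooth models of $C$ and $C'$ given by (a) and (b);
\item[(d)] the class $\chi_k\cup\psi_k$ vanishes in $\Br(C_k\times C'_k)$.
\end{enumerate}

\begin{lemma}\label{lem:model}
There is a smooth projective $X/R$ such that $X_K$ is birational to $Y/\Gamma$ and $X_k$ is rational.
\end{lemma}
\begin{proof}
By (a)--(c), the construction of Section \ref{sec:constr} can be carried out over $R$. It gives smooth projective $R$-schemes $Y_R\to D_R$ with an action of $\Gamma$. By (d), the generic fiber of $Y_k/\Gamma\to D_k/\Gamma$ is the Weil restriction of a projective space, so it is rational. The variety $D_k/\Gamma$ is rational by \eqref{eq:rat}. Hence $Y_k/\Gamma$ is rational.

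The stack $[Y_R/\Gamma]$ is smooth and tame, with diagonalizable stabilizers, and it is defined over a noetherian subring of $R$. Bergh's theorem \cite[Theorem 1.2]{Ber17} applies to such stacks. It gives a sequence of blow-ups and root stacks, with centers smooth over the base and of positive codimension, after which the coarse space $X$ is smooth over the base. A blow-up induces a projective morphism of coarse spaces and a root stack induces an isomorphism, so $X$ is projective. Coarse spaces of tame stacks commute with base change. So $X_K$ and $X_k$ are birational to $Y/\Gamma$ and $Y_k/\Gamma$.
\end{proof}

\subsection{The examples}
For smooth projective varieties over $K$ and $i>0$, the group $H^i_{\nr}(X\times X')$ contains $H^i_{\nr}(X)\oplus H^i_{\nr}(X')$, as one sees by restricting to the factors. We may therefore assume that $A$ is a cyclic $\ell$-group for a prime $\ell$. Moreover, $H^i_{\nr}(-,\Z/n)$ injects into $H^i_{\nr}(-,\Q/\Z)$ by the norm residue theorem \cite{Voe11}.

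By Lemmas \ref{lem:general} and \ref{lem:model}, it remains to do the following, for a fixed $m$ and arbitrarily large $n=\ell^a$. We must arrange (a)--(d), with $\chi$ as in Lemma \ref{lem:general} and $\psi$ of order $n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K_0=\overline\Q$, $m=p+1$ and $N=p^3+1$. The ring $\Z_p\subset R$ has infinite transcendence degree. So we can choose algebraically independent $e_1,\dots,e_N,b\in R$ such that the $e_j$ lift the $N$-th roots of unity and $b$ lifts $0$.

Then $C_k$ is the curve $y^m=z^N-1$. It is a quotient of the Fermat curve of degree $p^3+1$, so its Jacobian is supersingular \cite{SK79}. Since the relative Jacobian is proper,
$$H^1(C_K,\mu_n)=\Pic(C_K)[n]=\Pic(C_R)[n]=H^1_{\mathrm{fppf}}(C_R,\mu_n).$$
So $\chi$ extends over $R$. We also have $H^1(C'_k,\Z/n)=H^1(C'_R,\Z/n)\subset H^1(C'_K,\Z/n)$. It is thus enough to find $C'$ and a class $\psi_k$ of order $n$ satisfying (d).

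Suppose that $\ell\neq p$. Take $g=z'^N-1$, so that $C'_k=C_k$, and let $\psi_k$ be any class of order $n$. By supersingularity, the Picard number of $C_k\times C_k$ equals its second Betti number. Its $\ell$-adic cohomology is torsion-free. So its Brauer group has no $\ell$-torsion, and (d) holds.

Suppose that $\ell=p$. Take $g=(z'^p-z'-1)/(z'^p-z')$. The curve $C'_k$ has genus $(p-1)(m-1)>0$, and $y'^m-1=-1/(z'^p-z')$ on it. So $(y'-1)/(y'-\zeta)$ has divisor $p(Q-Q')$, for two distinct points $Q,Q'$ above $z'=\infty$. Hence $C'_k$ has positive $p$-rank, and $H^1(C'_k,\Z/n)$ contains a class $\psi_k$ of order $n$. On the other hand, $\chi_k\in\Pic(C_k)[n]=0$ by supersingularity. So (d) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Let $K$ be the field of Puiseux series over $K_0=\C$, and let $R$ be its valuation ring. Take $m=2$ and $N=4$. Choose for $e_1,\dots,e_4,b$ algebraically independent power series with distinct constant terms.

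The class $\chi$, which does not depend on $C'$, specializes to a class $\chi_k$ of order $n$ on the elliptic curve $C_k$. Choose a basis $\xi_1,\xi_2$ of $H^1(C_k(\C),\Z)$ with $\xi_1\equiv\chi_k$ modulo $n$. Let $\pi\colon C'\to C_k$ be the cyclic \'etale cover defined by $\chi_k$. It has genus one, so it has an equation $y'^2=g(z')$ with $g\in\C[z']$ a monic separable quartic.

The reduction $\psi$ of $\pi^*\xi_2$ modulo $n$ has order $n$. The class $\xi_1\otimes\xi_2-\xi_2\otimes\xi_1$ is algebraic on $C_k\times C_k$, and its pullback by $1\times\pi$ is congruent to $\chi_k\cup\psi$ modulo $n$. So (d) holds.

The resulting $X/R$ descends to a smooth projective family over a finitely generated $\C$-subalgebra of $R$. The map $R\to\C$ gives a rational fiber. A very general fiber is isomorphic, as a scheme, to the geometric generic fiber. We conclude because unramified cohomology is invariant under extensions of algebraically closed fields \cite[Theorem 4.4.1]{CT95}.
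\end{proof}

\section{Proof of Theorem \ref{thm:peyre}}
\subsection{Preliminary reductions}
We return to the ring $R$ of the introduction. Let $G$ be a finite group. A class $\alpha\in H^i(G,\Z/n)$ has a value $\alpha(T)\in H^i(L,\Z/n)$ on every $G$-torsor $T$ over a field $L$. Call $\alpha$ \emph{unramified} if $\alpha(T)$ has zero residue whenever $L$ contains $\Q(\mu_n)$ and carries a discrete valuation trivial on $\Q$. The following is a consequence of a theorem of Koll\'ar.

\begin{proposition}\label{prop:local}
Assume that $G$ has good stably rational reduction over $R$, and let $n\geq 1$. Then there is a complete discretely valued field $L_0\supset\Q(\mu_n)$, with algebraically closed residue field $k_0$ of characteristic $p$, which has the following property. For $i>0$, every unramified class in $H^i(G,\Z/n)$ vanishes on all $G$-torsors over all complete discretely valued extensions $L$ of $L_0$.
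\end{proposition}
\begin{proof}
After multiplying the model $X$ by a projective space, we may assume that $X_K$ is birational to $U_K/G$, with $U$ a faithful representation over $\Q$. Choose a finitely generated subring $B\subset R$ containing $\mu_n$ over which $X$ has a smooth proper model. Let $\mathfrak p\subset B$ be the kernel of $B\to k$. Enlarging $B$, we may assume that the birational map is defined over $\mathrm{Frac}(B)$, and that the fiber at $\mathfrak p$ is stably rational over its base field.

The noetherian local domain $B_{\mathfrak p}$ is dominated by a complete discrete valuation ring with algebraically closed residue field. Let $L_0$ be the fraction field of this ring.

Let $L$ be as in the statement, with residue field $\kappa$. Then $X_\kappa$ is stably rational over $\kappa$, so all its $\kappa$-points are R-equivalent \cite[Theorem 6.6.3, Proposition 8.6.2]{KS15}. For a smooth proper scheme over a henselian discrete valuation ring with separably rationally connected special fiber, specialization is bijective on R-equivalence classes \cite[Theorem 2(1)]{Kol04}. The residue field need not be perfect. So all points of $X(L)$ are R-equivalent.

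An unramified class $\alpha$ defines an element of the unramified cohomology of $X_{L_0}$. Its evaluation map is constant on R-equivalence classes, hence constant on $X(L)$. By Hilbert 90, every $G$-torsor over $L$ is the fiber of $U\to U/G$ at an $L$-point of any given dense open subset. So $\alpha(T)$ does not depend on $T$, and it vanishes on the trivial torsor.
\end{proof}

\subsection{Peyre's group}
Let $p$ be odd, and let $x_1,\dots,x_6$ be the standard basis of $H^1(\mathbb F_p^6,\mathbb F_p)$. Peyre's group $G$ is the central extension of $\mathbb F_p^6$ by $\mathbb F_p^6$ defined by the six classes
\begin{equation}\label{eq:peyre}
x_1x_2-x_4x_5,\quad x_2x_3-x_5x_6,\quad x_1x_4,\quad x_2x_5,\quad x_3x_6,\quad x_4x_6.
\end{equation}
Six elements of $H^1(L,\Z/p)$ come from a $G$-torsor over $L$ exactly when these expressions vanish in $H^2(L,\Z/p)$.

The class $\alpha=x_1x_2x_3$ is unramified. We recall the argument of \cite{Pey08}. Modulo \eqref{eq:peyre} we have $x_1x_2x_3=x_3x_4x_5=x_1x_5x_6$, and all other cubic monomials in the exterior algebra vanish, except $x_1x_3x_5$. Suppose that a residue $\partial\alpha(T)$ is nonzero, and let $e=(\partial x_j)_j\in\mathbb F_p^6$. Composing $\partial$ with a suitable linear form gives a trivector
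$$s=v_{123}+v_{345}+v_{156}+c\,v_{135}\in\textstyle\bigwedge^3\mathbb F_p^6,$$
written in the dual basis, which vanishes on $\bigwedge^3(e^\perp)$. So $e\neq0$ and $e\wedge s=0$. The coefficients of $v_{2345}$, $v_{1234}$, $v_{1236}$ in $e\wedge s$ give $e_2=e_4=e_6=0$. Those of $v_{1345}$, $v_{1356}$, $v_{1235}$ then give $e_1=e_3=e_5=0$, a contradiction.

By Proposition \ref{prop:local}, it remains to find a $G$-torsor $T$ with $\alpha(T)\neq0$ over a complete discretely valued extension of $L_0$.

\subsection{A symbol in characteristic \texorpdfstring{$p$}{p}}
We first construct the residue field. For a field $\kappa$, a character $a\in H^1(\kappa,\Z/p)$ and $b\in\kappa^*$, let $(a,b)\in\Br(\kappa)$ be the class of the cyclic algebra.

\begin{lemma}\label{lem:charp}
There are a finitely generated extension $\kappa/k_0$, characters $a_2,a_4,a_6\in H^1(\kappa,\Z/p)$ and elements $b_1,b_3,b_5\in\kappa^*$ such that the five classes
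\begin{equation}\label{eq:five}
(a_2,b_1)+(a_4,b_5),\quad (a_2,b_3)+(a_6,b_5),\quad (a_4,b_1),\quad(a_2,b_5),\quad(a_6,b_3)
\end{equation}
vanish, while $a_2\cup(\mathrm{dlog}\,b_1\wedge\mathrm{dlog}\,b_3)\neq0$ in $H^1(\kappa,\Omega^2_{\log})$.
\end{lemma}

The analogous problem in characteristic zero has an obvious solution, which we transport by means of a lattice. The use of $\CH^2$ to control degree three classes follows Saltman \cite{Sal95} and Peyre \cite{Pey08}.

\begin{proof}
Let $H=(\Z/p)^3$, let $a_2,a_4,a_6$ be a basis of $H^1(H,\Z/p)$, and let $\delta a_j\in H^2(H,\Z)$ be their Bocksteins. For an invariant element $b$ of an $H$-module $N$, put $(a_j,b)=\delta a_j\cup b\in H^2(H,N)$. When $N$ is the multiplicative group of a Galois extension with group $H$, this is the class of the cyclic algebra.

\emph{Step 1: the lattice.} Let $F_0=\C(s_1,s_3,s_5)$ and $E_0=F_0(s_1^{1/p},s_3^{1/p},s_5^{1/p})$. Identify $\mathrm{Gal}(E_0/F_0)$ with $H$ so that $a_2=(s_5)$, $a_4=(s_1)$ and $a_6=(s_3)$. With $s_j$ in place of $b_j$, the classes \eqref{eq:five} vanish in $H^2(H,E_0^*)\subset\Br(F_0)$, by the antisymmetry of symbols.

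Let $N_0$ be the trivial lattice with basis $b_1,b_3,b_5$, mapped to $E_0^*$ by $b_j\mapsto s_j$. Let $I\subset\Z[H]$ be the augmentation ideal, so that $H^2(H,-)=\mathrm{Ext}^1_H(I,-)$. The classes \eqref{eq:five} define an extension
$$0\to N_0\to N_1\to I^{\oplus5}\to0,$$
and they vanish in $H^2(H,N_1)$. Since they vanish in $H^2(H,E_0^*)$, the map $N_0\to E_0^*$ extends equivariantly to $N_1$.

By \cite[Lemma 0.6]{CTS87}, there is an $H$-lattice $N\supset N_1$ such that $N/N_1$ is a permutation lattice and $H^1(H',N)=0$ for all subgroups $H'\subset H$. By Hilbert 90, our map extends to an equivariant map $N\to E_0^*$.

\emph{Step 2: $(a_2,b_1\wedge b_3)\neq0$ in $H^2(H,\bigwedge^2N)$.} Suppose otherwise, and put $b=b_1\otimes b_3-b_3\otimes b_1$. Then $(a_2,b)$ vanishes in
$$H^2(H,N^{\otimes2})=H^1(H,N^{\otimes2}\otimes\Q_p/\Z_p).$$
So, for some $q=p^e$, the class $\frac qp a_2\otimes b$ vanishes in $H^1(H,N^{\otimes2}/q)$.

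The map $N\to E_0^*$ is an $F_0$-point of the torus with character lattice $N$. Let $u\in H^1(F_0,\mathrm{Hom}(N,\mu_q))$ be its Kummer class. Pairing with $u\cup u$ gives
$$2\,\tfrac qp\,(s_5)\cup(s_1)\cup(s_3)=0\quad\text{in }H^3(F_0,\Z/q).$$
Taking three residues, this is absurd, since $p$ is odd.

\emph{Step 3: the torus.} Choose a Galois extension $E/F$ with group $H$, with $F$ finitely generated over $k_0$. Let $S/F$ be the torus split by $E$ with character lattice $N$. Put $\kappa=F(S)$ and $M=E(S)$. Since $N\subset M^*$, the classes \eqref{eq:five} vanish in $\Br(\kappa)$.

We claim that $\CH^2(S)=0$; compare \cite{MP97}. Write $S=S'/T$, where $S'$ is a quasi-trivial torus split by $E$ and $T$ is a subtorus. Then $S'$ is open in a linear representation of $T$. By localization and homotopy invariance \cite{Tho87}, $K_0(S)=K_0^T(S')$ is generated by the bundles attached to irreducible representations of $T$.

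Each of these bundles is the pushforward of a line bundle on $S_{F'}$, for some $F\subset F'\subset E$. It is trivial, because $\Pic(S_{F'})=H^1(\mathrm{Gal}(E/F'),N)=0$. So $K_0(S)=\Z$. A subvariety $W\subset S$ of codimension two has class $-c_2(\Oo_W)$, and the claim follows.

\emph{Step 4: the symbol.} Consider the Gersten complex of $S_E$,
$$K_2(M)\to C^1=\bigoplus_{x\in S_E^{(1)}}E(x)^*\to C^2=\bigoplus_{x\in S_E^{(2)}}\Z.$$
As $S_E$ is a split torus, this complex is a resolution of the kernel $A^0$ of its first map. Moreover, $A^0$ is generated by symbols of units, and its quotient by the symbols with an entry in $E^*$ is $\bigwedge^2N$. Both facts follow from localization and homotopy invariance, by induction on the number of factors $\mathbb G_m$. By Step 2, $(a_2,\{b_1,b_3\})\neq0$ in $H^2(H,A^0)$.

Let $Z^1=\ker(C^1\to C^2)=K_2(M)/A^0$. By Shapiro's lemma and Hilbert 90, $H^1(H,C^1)=0$. Hence
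$$H^1(H,Z^1)=\mathrm{coker}\big((C^1)^H\to(C^2)^H\big)=\CH^2(S)=0.$$
So $H^2(H,A^0)$ injects into $H^2(H,K_2(M))$, and $(a_2,\{b_1,b_3\})$ is nonzero in the latter group.

The group $K_2(M)$ has no $p$-torsion \cite{Sus87}. Our class is therefore the Bockstein of $a_2\cup\{b_1,b_3\}\in H^1(H,K_2(M)/p)$, which must be nonzero. Finally, $\mathrm{dlog}$ identifies $K_2(M)/p$ with $H^0(M,\Omega^2_{\log})$ by the Bloch--Kato--Gabber theorem \cite[Theorem 2.1]{BK86}. So the inflation map $H^1(H,K_2(M)/p)\to H^1(\kappa,\Omega^2_{\log})$ is injective.
\end{proof}

\subsection{End of the proof}
Let $L/L_0$ be a complete discretely valued extension whose residue field is the field $\kappa$ of Lemma \ref{lem:charp}. For $j=2,4,6$, let $x_j\in H^1(L,\Z/p)$ be the unramified character lifting $a_j$. For $j=1,3,5$, let $x_j$ be the Kummer class of a unit lifting $b_j$.

Up to sign, the first five classes in \eqref{eq:peyre} come from elements of $\Br(\Oo_L)\simeq\Br(\kappa)$ which reduce to \eqref{eq:five}. So they vanish. The sixth class $x_4x_6$ is inflated from $H^2(\kappa,\Z/p)$, which is zero because $\kappa$ has characteristic $p$. Hence $x_1,\dots,x_6$ come from a $G$-torsor $T$ over $L$.

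Lifting characters and units defines an injection $H^1(\kappa,\Omega^2_{\log})\hookrightarrow H^3(L,\mu_p^{\otimes2})$, by \cite[Proposition 6.1]{Kat89}. It sends the nonzero class of Lemma \ref{lem:charp} to $\pm x_1x_2x_3$. So $\alpha(T)\neq0$. By Proposition \ref{prop:local}, $G$ does not have good stably rational reduction, which proves Theorem \ref{thm:peyre}.

\end{document}
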